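\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=0.9in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Higgs}{Higgs}
\DeclareMathOperator{\Deligne}{Deligne}
\DeclareMathOperator{\BBB}{BBB}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
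\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\begin{document}

\title[Weights on twistor lines and integral (BBB)-branes]{Weights on twistor lines and the classification of integral (BBB)-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franco and Hanson construct (BBB)-branes on the stack of $G$-Higgs bundles by applying an integral functor, attached to a representation $\rho$ of $G$, to a complex of Higgs sheaves extended over the twistor sphere. Their theorem assumes that the output is trivial on horizontal twistor lines. We show that for non-trivial $\rho$ this fails for every non-zero complex, including the one that defines the Dirac--Higgs complex. We replace triviality by a purity condition.

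We then ask which Higgs sheaves give pure branes. All polystable Higgs bundles of degree zero do. They are the only ones in ranks at most $n(\rho)+2$, for an explicit integer $n(\rho)$, and there are others in every higher rank. For branes with a Hermitian structure we remove the bound on the rank: initial data which are trivial over one point of the curve give a Hermitian brane if and only if they come from a solution of Hitchin's equations.
\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

\subsection{Background}

Let $X$ be a smooth projective curve of genus $g\ge2$, let $\Sigma=X^{an}$, and let $G$ be a connected reductive group with a non-trivial representation $\rho$. The (BBB)-branes of Kapustin and Witten \cite{KW} are hyperholomorphic bundles on hyperk\"ahler submanifolds of the moduli space of $G$-Higgs bundles. A basic supply of them comes from Dolbeault cohomology. This gives Hitchin's Dirac--Higgs bundle \cite{Hi2, Bl} and, after twisting by a fixed Higgs bundle, the Nahm transforms of Bonsdorff \cite{Bo1, Bo2}, Frejlich--Jardim \cite{FrJ} and Franco--Jardim \cite{FJ}. These constructions start from a solution of Hitchin's equations, and they are made where the cohomology lies in a single degree.

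Franco and Hanson \cite{FH} move the construction to the whole moduli stack. They introduce a stack $\Deligne_G(\Sigma)\to\PP^1$ which plays the role of the twistor space. Their category $\BBB(\Higgs_G(X))$ consists of pairs $(\BB,\TT)$, where $\BB$ is a perfect complex on $\Higgs_G(X)$ and $\TT$ is a perfect extension of $\BB^{an}$ to $\Deligne_G(\Sigma)$ that is trivial on horizontal twistor lines. They define two integral functors. The Bonsdorff functor $\Phi_\rho$ acts on perfect complexes $E$ of Higgs sheaves on $X$. The Deligne functor $\Psi_\rho$ acts on what we call \emph{Deligne complexes}: families $F=(F_\lambda)_{\lambda\in\PP^1}$ of complexes of $\lambda$-connections.

Their main result \cite[Theorem D]{FH} has two parts. First, if $F_0=E$ and $\Psi_\rho(F)$ is trivial on horizontal twistor lines, then $(\Phi_\rho(E),\Psi_\rho(F))$ is a (BBB)-brane, called an \emph{integral brane}. Second, it is asserted that $F=\Oo$ satisfies this hypothesis, so that the Dirac--Higgs complex $\DD_\rho=\Phi_\rho(\Oo_X,0)$ is a (BBB)-brane.

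The framework has since been developed by Hanson \cite{Ha}, who uses the second assertion, and by Chen--Franco \cite{CF}, who refine the class of horizontal lines and relate the construction to relative Langlands duality. Shifted twistor structures on the Deligne stack are studied in \cite{KTY}. The hypothesis of \cite[Theorem D]{FH} concerns the output of the functor, and we know of no work that determines which inputs satisfy it. That question is the subject of this paper.

\subsection{Summary of the paper}

A harmonic $G$-bundle $P$, that is, a solution of Hitchin's equations, defines a horizontal section $\sigma_P$ of the Deligne stack. We call it a \emph{harmonic line}. Our first result shows that the triviality condition has to be changed.

\medskip
\noindent\textbf{Theorem A.} (\emph{Theorem \ref{th obstruction}}). \emph{If $E\ne0$, then $\Phi_\rho(E)$ underlies no object of $\BBB(\Higgs_G(X))$. Moreover, no perfect extension of $\DD_\rho^{an}$ to $\Deligne_G(\Sigma)$ is trivial on the harmonic line of the trivial $G$-bundle.}
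\medskip

Thus the first part of \cite[Theorem D]{FH} has no instance with $E\neq 0$, and the second part is incorrect as stated. For the Dirac--Higgs complex it does not help to test only harmonic lines, or to choose another extension. The right condition is suggested by Simpson's theorem \cite{Si3} that the $i$-th cohomology of a harmonic bundle is a twistor structure of weight $i$.

\medskip
\noindent\textbf{Definition B.} (\emph{Definition \ref{de pure}}). \emph{A pair $(\BB,\TT)$, with $\TT$ extending $\BB^{an}$, is a \textbf{pure (BBB)-brane} if $\Hh^i(\sigma_P^*\TT)$ is a sum of copies of $\Oo_{\PP^1}(i)$, for every $i$ and every harmonic line $\sigma_P$.}
\medskip

We call $E$ \emph{admissible} if it gives a pure integral brane, that is, if $E=F_0$ for some $F$ with $\Psi_\rho(F)$ pure. An irreducible harmonic bundle, or the corresponding stable Higgs bundle, is \emph{resonant} if it is a summand of $\rho(P)^\vee$ for some $P$. Let $n(\rho)$ be the largest $n$ such that all irreducible harmonic bundles of rank at most $n$ are resonant. One has $1\le n(\rho)\le\dim\rho$. For the standard representation, $n(\rho)=n$ for $GL_n$ and $n(\rho)=n-1$ for $SL_n$. Our main result is the following.

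\medskip
\noindent\textbf{Theorem C.} (\emph{Theorem \ref{th main}}). \emph{Let $n=n(\rho)$.
\begin{enumerate}
\item Every direct sum of shifted polystable Higgs bundles of degree zero is admissible. In particular $\DD_\rho$ underlies a pure (BBB)-brane.
\item Among complexes whose cohomology sheaves have rank at most $n$, no others are admissible, and $F$ is determined by $E$.
\item A Higgs sheaf of rank at most $n+2$ is admissible if and only if it is a polystable Higgs bundle of degree zero.
\item The bounds $n$ and $n+2$ are sharp for every $X$, $G$ and $\rho$.
\end{enumerate}}
\medskip

Part (1) follows directly from Simpson's theorem. The new content is the converse and its exact range. No metric, real structure or stability condition is assumed on $F$. In particular, a complex of any rank is admissible for all $(G,\rho)$ if and only if it is of the form in (1). We also find what survives of the original condition.

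\medskip
\noindent\textbf{Corollary D.} (\emph{Corollary \ref{co trivial}}). \emph{Let $E$ be a Higgs sheaf which is polystable or has rank at most $n(\rho)+2$. There is an $F$ with $F_0=E$ and $\Psi_\rho(F)$ trivial on all harmonic lines if and only if $E$ is polystable of degree zero and has no resonant summand.}
\medskip

The branes of \cite{FH} carry no metric, whereas those of Kapustin--Witten do. We call a pure complex \emph{Hermitian} if its cohomology bundles, on hyperk\"ahler families of harmonic $G$-bundles, are hyperholomorphic (Definition \ref{de hermitian}). For these branes the bound on the rank disappears.

\medskip
\noindent\textbf{Theorem E.} (\emph{Theorem \ref{th hermitian}}). \emph{Let $F$ be a Deligne complex which is a vector bundle, of any rank, and which is trivial on $\{x\}\times\PP^1$ for at least one $x\in\Sigma$. Then $\Psi_\rho(F)$ is Hermitian if and only if $F$ is a harmonic bundle.}
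\medskip

This is a converse to the constructions of \cite{FrJ, FJ}. The metric on the brane is not assumed to come from $F$, nor to satisfy any condition at infinity. The hypothesis at $x$ holds for every harmonic bundle, and by Theorem C it is unnecessary in ranks at most $n(\rho)$. We do not know whether it can be dropped in general.

\subsection{Structure}

Section \ref{se prelim} describes the Deligne functor along harmonic lines. Section \ref{se weights} proves Theorem A and introduces pure branes. Section \ref{se classification} proves Theorem C and Corollary D. Section \ref{se faithful} shows that the Deligne functor of $GL_1$ is fully faithful on bundles with pure transform. Section \ref{se hermitian} combines this with an estimate at infinity to prove Theorem E.

\subsection{Notation and conventions}

The curve $X$ is connected and defined over $\CC$. Pullbacks, fibres and tensor products are derived. Complexes of Higgs sheaves on $X$ and $\Sigma$ are identified by GAGA. Our $\Phi_\rho$ and $\Psi_\rho$ are the functors $\Phi_{\mathrm{Bon},\rho}$ and $\Psi_{\mathrm{Del},\rho}$ of \cite{FH}, whose arXiv numbering we follow.

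We fix a compact form of $G$ and an injective cocharacter $\nu:\GG_m\to G$, compatible with compact forms, such that $\rho\circ\nu$ has a weight $k\ne0$. This is possible because $G$ is connected and $\rho$ is non-trivial.

A sheaf on $\PP^1$ has \emph{weight $i$} if it is a sum of copies of $\Oo(i)$. Such sheaves are closed under kernels, cokernels, summands and extensions. A perfect complex on $\PP^1$ is the sum of its shifted cohomology sheaves. It is \emph{trivial}, in the sense of \cite{FH}, exactly when these all have weight $0$.

\section{Deligne complexes and harmonic bundles}
\label{se prelim}

This section collects the properties of the Deligne functor that we use. They are standard consequences of \cite{FH} and of Simpson's work.

\subsection{The Deligne functor}

Let $\Cc=\Perf(\Sigma_{\mathrm{Hod}})\times_B\Perf(\ol\Sigma_{\mathrm{Hod}})$ be the category of \cite[\S5.2]{FH}. Its objects $F=(\Ff,\ol\Ff,f)$ are the \emph{Deligne complexes}. A \emph{Deligne bundle} is an object which is a vector bundle in degree zero. It consists of a holomorphic bundle $\Ff$ on $\Sigma\times\CC_\lambda$ with a relative $\lambda$-connection $\nabla$, a bundle $\ol\Ff$ on $\ol\Sigma\times\CC_\mu$ with a relative $\mu$-connection, and an isomorphism $f$ between their sheaves of flat sections over $\lambda=\mu^{-1}\in\CC^*$.

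The category $\Cc$ has tensor products and duals. We write $F(m)$ for the twist by $\Oo_{\PP^1}(m)$. The cohomology sheaves of the fibre $F_\lambda$ are local systems for $\lambda\in\CC^*$, and coherent Higgs sheaves for $\lambda=0,\infty$.

Let $\R:\Cc\to\Perf(\PP^1)$ be the direct image. Over $\CC_\lambda$ it is the direct image of $\nabla:\Ff\to\Ff\otimes K_X$. Over $\CC^*$ this complex is identified with the de Rham complex of $\lambda^{-1}\nabla$ by dividing its second term by $\lambda$. The same definition applies to families of Deligne complexes and commutes with base change. The Deligne functor is $\Psi_\rho(F)=\R(\rho(\Pp)\otimes F)$, where $\Pp$ is the universal family on $\Deligne_G(\Sigma)$. Its restriction to $\lambda=0$ is $\Phi_\rho(F_0)^{an}$ by \cite[Propositions 5.4, 7.1, 7.2]{FH}, which do not involve twistor lines.

Put $\R(V,F)=\R(V^\vee\otimes F)$, with cohomology sheaves $\R^i(V,F)$. Then
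\begin{equation}
\label{eq hom}
\R(V,F)|_\lambda=R\Hom(V_\lambda,F_\lambda),\qquad R\Hom_\Cc(V,F)=R\Gamma(\PP^1,\R(V,F)).
\end{equation}
In particular every global section of $\R^i(V,F)$ comes from a morphism $V\to F[i]$. If all the $\R^i(V,F)$ are locally free, their fibres are the spaces $\Ext^i(V_\lambda,F_\lambda)$.

\subsection{Harmonic bundles}

Let $H$ be a harmonic bundle, with unitary connection $\partial+\bar\partial$ and Higgs field $\phi$. Put $D''=\bar\partial+\phi$ and $D'=\partial+\phi^*$. The operators $D''+\lambda D'$ and $D'+\mu D''$ encode the holomorphic structures and the $\lambda$- and $\mu$-connections of a Deligne bundle, which we again denote by $H$. Up to isomorphism, $H\mapsto H_0$ and $H\mapsto H_1$ identify irreducible harmonic bundles with stable Higgs bundles of degree zero and with irreducible local systems \cite{Hi1, Do, Co, Si1}. The same construction for a harmonic $G$-bundle $P$ gives the harmonic line $\sigma_P$, and
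\begin{equation}
\label{eq line}
\sigma_P^*\Psi_\rho(F)=\R(\rho(P)^\vee,F).
\end{equation}

By the K\"ahler identities \cite[\S\S1--2]{Si1}, $D'$ and $D''$ have the same Laplacian $\Box$, and $D'$ anticommutes with $(D'')^*$. Let $\Pi$ be the projection to the space $\HH^\bullet$ of harmonic forms and put $\mathsf G=(D'')^*\Box^{-1}(1-\Pi)$. Then, for all $\lambda\in\CC$,
\begin{equation}
\label{eq homotopy}
(D''+\lambda D')\mathsf G+\mathsf G(D''+\lambda D')=1-\Pi,\qquad \mathsf G^2=\mathsf G\Pi=\Pi\mathsf G=0.
\end{equation}
The same holds with $D'$ and $D''$ exchanged.

\begin{proposition}[{Simpson \cite[\S4]{Si3}}]
\label{pr simpson}
For a harmonic bundle $H$ one has $\R^i(H)\cong\HH^i\otimes\Oo(i)$.
\end{proposition}

\begin{proof}
By \eqref{eq homotopy}, the space $\HH^i$ frames $\R^i(H)$ over each chart. The comparison with de Rham cohomology multiplies a $(p,q)$-form by $\lambda^{-p}$ in the first chart and by $\mu^{-q}=\lambda^q$ in the second. The transition function from the first chart to the second is therefore $\lambda^{-i}$.
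\end{proof}

Cup product into $\R^2(\Oo)=\Oo(2)$ is perfect on each fibre, by Poincar\'e and Serre duality. Hence, also in families,
\begin{equation}
\label{eq duality}
\R(F,V)\cong\R(V,F)^\vee(2)[-2].
\end{equation}
In particular, if $S\not\cong S'$ are irreducible harmonic bundles, then $\R(S,S')$ lies in degree $1$.

\subsection{Line bundles}
\label{se rank one}

Let $B=H^0(X,K_X)$. Let $\Gamma$ be the lattice of harmonic $1$-forms with periods in $2\pi i\ZZ$, and let $J$ be the torus of imaginary harmonic $1$-forms modulo $\Gamma$. We write $\eta=\eta'+\eta''$ for the decomposition into types $(1,0)$ and $(0,1)$. Harmonic line bundles $L=(\alpha,\eta)$, with Higgs field $\alpha$ and connection $d+\eta$, form the flat hyperk\"ahler manifold $M=B\times J$.

Let $Z$ be its twistor space. By \cite[\S4]{Si2}, the part of $Z$ over $\CC_\lambda$ is the quotient of $B\times\ol B\times\CC$ by
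\[
\gamma\cdot(a,b,\lambda)=(a+\lambda\gamma',\,b+\gamma'',\,\lambda),\qquad\gamma\in\Gamma.
\]
Fix $x_0\in\Sigma$. There is a universal family $\Ll$ over $Z$, rigidified at $x_0$. It is given by the operators $\bar\partial+b$ and $\lambda\partial+a$, with $\gamma$ acting by multiplication by $\exp(-\int_{x_0}^x\gamma)$. The horizontal line of $L$ is $a=\alpha+\lambda\eta'$, $b=\eta''+\lambda\bar\alpha$, and $\Ll$ restricts on it to $L$. A statement holds for \emph{generic} $L$ if it holds on a dense open subset of $M$.

\begin{lemma}
\label{le generic}
Fix $\lambda\in\PP^1$. Let $V$ be a bounded complex whose cohomology sheaves are local systems if $\lambda\in\CC^*$, and coherent Higgs sheaves if $\lambda=0,\infty$.
\begin{enumerate}
\item For generic $L$ and all $q$, the space $\Ext^{q+1}(L_\lambda,V)$ equals $\Ext^1(L_\lambda,\Hh^qV)$ and has dimension $(2g-2)\rank\Hh^qV$.
\item If $V\ne0$, then $R\Hom(L_\lambda,V)\ne0$ for some $L$.
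\end{enumerate}
\end{lemma}

\begin{proof}
If $V$ is a sheaf, then $R\Hom(L_\lambda,V)$ lies in degrees $0,1,2$ and has Euler characteristic $-(2g-2)\rank V$. For a local system, it lies in degree $1$ unless $L_\lambda$ is a composition factor. For a Higgs sheaf, it lies in degree $1$ when $\phi-\alpha$ is injective. Since $K_X$ has no base points, this excludes only finitely many proper affine subspaces of $B$. Now (1) follows from the spectral sequence $E_2^{p,q}=\Ext^p(L_\lambda,\Hh^qV)$.

For any $L$, the terms $E_2^{1,q}$ survive. If they all vanish, the Euler characteristic shows that each $\Hh^qV$ has rank zero and receives no non-zero map from $L_\lambda$. But a non-zero torsion Higgs sheaf contains a skyscraper at some point $x$ with some eigenvalue $\xi$, and this receives a non-zero map from $L_\lambda$ whenever $\alpha(x)=\xi$. This proves (2).
\end{proof}

By (1), a given short exact sequence of sheaves stays exact under $\Ext^1(L_\lambda,\cdot)$ for generic $L$.

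\section{Weights on twistor lines}
\label{se weights}

We first show that triviality on twistor lines is incompatible with the integral functors. We then introduce the condition that replaces it.

\subsection{Obstructions to triviality}

The next argument uses the weights on the jets along a twistor line, as in \cite[\S7]{Si3}.

\begin{proposition}
\label{pr rigid}
Let $\TT$ be a perfect complex on the twistor space of a hyperk\"ahler manifold. If $\TT$ is trivial on a horizontal line $\ell$, then its cohomology sheaves are locally free near $\ell$.
\end{proposition}

\begin{proof}
Let $I$ be the ideal of $\ell$ and put $\TT_m=\TT\otimes\Oo/I^m$. We view the cohomology sheaves of $\TT_m$ as $\Oo_{\PP^1}$-modules through the twistor projection. The normal bundle of $\ell$ has weight $1$, so $I^m/I^{m+1}$ has weight $-m$. Consider the triangles
\[
\TT_1\otimes I^m/I^{m+1}\to\TT_{m+1}\to\TT_m .
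\]
Suppose that every $\Hh^i(\TT_m)$ is an iterated extension of bundles of weights greater than $-m$, as holds for $m=1$. The connecting maps have targets of weight $-m$, so they vanish. Hence the supposition holds for $m+1$, and all the maps $\Hh^i(\TT_m)\to\Hh^i(\TT_1)$ are surjective.

At a point of $\ell$, represent $\TT$ by a minimal free complex $(C,d)$ over the local ring. As $\TT_1$ has locally free cohomology, $d\equiv0$ modulo $I$. The cocycles of $C/I^mC$ therefore surject onto $C/IC$. By Nakayama's lemma, $d\equiv0$ modulo $I^m$ for all $m$. Thus $d=0$.
\end{proof}

Recall from \cite[Definition 6.3]{FH} that a section of $\Deligne_G(\Sigma)$ is \emph{horizontal} if it is induced from a semistable section for a reductive subgroup $G'\subset G$ whose image in the coarse twistor space of $G'$ is a horizontal line.

\begin{theorem}
\label{th obstruction}
Let $E$ be a non-zero perfect complex of Higgs sheaves, and let $\TT$ be any perfect complex on $\Deligne_G(\Sigma)$ extending $\Phi_\rho(E)^{an}$.
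\begin{enumerate}
\item There is a horizontal twistor line on which $\TT$ is not trivial.
\item If $E=(\Oo_X,0)$, then $\TT$ is not trivial on the harmonic line of the trivial $G$-bundle.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $m_w$ be the multiplicity of the weight $w$ in $\rho\circ\nu$.

(1) A harmonic line bundle $L$ and its scalar automorphisms define, through $\nu$, a map $\PP^1\times B\GG_m\to\Deligne_G(\Sigma)$. The cohomology sheaves of the pullback of $\TT$ decompose as $\bigoplus_wK^i_w$ under $\GG_m$. The Deligne bundles $L$ and $L(1)$ have the same image in $Z$, so both define horizontal lines. On these two lines the cohomology of $\TT$ is $\bigoplus_wK^i_w$ and $\bigoplus_wK^i_w(w)$. If both are trivial, then $K^i_k=0$ for all $i$. At $\lambda=0$ this says that $R\Hom(L_0^{-k},E)=0$. Since $L\mapsto L^{-k}$ is surjective, Lemma \ref{le generic}(2) shows that this fails for some $L$.

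(2) Pull $\TT$ back to $Z$ along the family $\nu(\Ll)$. Its fibre at the point $L_0$ has cohomology $\bigoplus_wH^\bullet_{\mathrm{Dol}}(L_0^w)^{\oplus m_w}$. In degree zero this has dimension $\dim\rho$ for $L=\Oo$, and dimension $m_0<\dim\rho$ for generic $L$. So the cohomology sheaves are not all locally free near the line of $\Oo$, and Proposition \ref{pr rigid} applies.
\end{proof}

\begin{remark}
The step of \cite{FH} that fails is Proposition 7.3, which deduces triviality from the assumption that the gluing map $f$ is the identity. The identity of Betti cohomology need not be the identity matrix in frames that extend over $0$ and $\infty$. For a harmonic bundle it is $\lambda^{-i}$ in degree $i$. This agrees with \cite[Proposition 4.3]{FH}, which identifies the adjoint Dirac--Higgs complex with a shift of the tangent complex: the normal bundle of a twistor line has weight $1$.
\end{remark}

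\subsection{Pure (BBB)-branes}

The following definition is modelled on Deligne's pointwise purity \cite{De}.

\begin{definition}
\label{de pure}
A perfect complex on $\PP^1$ is \emph{pure} if its $i$-th cohomology sheaf has weight $i$ for all $i$. A perfect complex $\TT$ on $\Deligne_G(\Sigma)$ is \emph{pure} if $\sigma_P^*\TT$ is pure for every harmonic $G$-bundle $P$. A \emph{pure (BBB)-brane} is a perfect complex $\BB$ on $\Higgs_G(X)$ together with a pure extension $\TT$ of $\BB^{an}$.
\end{definition}

Pure complexes are closed under sums, summands, tensor products and the twisted shift $[1](-1)$, but not under arbitrary cones. For vector bundles, purity means triviality on harmonic lines.

On the twistor space of a hyperk\"ahler manifold, the same condition on horizontal lines holds for all the branes of Kapustin--Witten. Indeed, take the twistor transform of a hyperholomorphic bundle on a closed hyperk\"ahler submanifold, and extend it by zero. On a horizontal line in its support, $\Hh^{-i}$ is a sum of copies of the $i$-th exterior power of the conormal bundle, and so has weight $-i$.

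Recall that an irreducible harmonic bundle $S$ is \emph{resonant} if it is a summand of some $\rho(P)^\vee$. By \eqref{eq line},
\begin{equation}
\label{eq criterion}
\Psi_\rho(F)\text{ is pure}\iff\R(S,F)\text{ is pure for every resonant }S.
\end{equation}
Taking $P=\nu(L)$ shows that every line bundle is resonant. Irreducible harmonic bundles exist in all ranks because $g\ge2$. Hence $1\le n(\rho)\le\dim\rho$, and there is a non-resonant irreducible harmonic bundle of rank $n(\rho)+1$.

\section{Classification of pure integral branes}
\label{se classification}

This section proves the main theorem. The idea is to map a harmonic bundle onto the socle of the local system $F_1$. Any further layer of the socle filtration would then have positive weight, which a generic line bundle rules out.

\begin{theorem}
\label{th main}
Let $n=n(\rho)$.
\begin{enumerate}
\item If $F=\bigoplus_qH_q(q)[-q]$ with $H_q$ harmonic, then $(\Phi_\rho(F_0),\Psi_\rho(F))$ is a pure (BBB)-brane.
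\item If $\Psi_\rho(F)$ is pure and $\rank\Hh^q(F_0)\le n$ for all $q$, then $F$ is of the form in (1).
\item If $\Psi_\rho(F)$ is pure and $F_0$ is a sheaf of rank at most $n+2$, then $F_0$ is a polystable Higgs bundle of degree zero.
\item There is an admissible complex with two cohomology sheaves, of rank $n+1$, which is not the sum of its shifted cohomology sheaves. In every rank at least $n+3$ there is an admissible Higgs bundle which is not polystable.
\end{enumerate}
\end{theorem}

Part (1) follows from \eqref{eq line} and Proposition \ref{pr simpson}.

\subsection{Splitting off the socle}

Call an irreducible harmonic bundle or local system \emph{small} if its rank is at most $n$. Call $F$ \emph{$n$-pure} if $\R(S,F)$ is pure for all small $S$. This holds when $\Psi_\rho(F)$ is pure, and it passes to summands. For an $n$-pure $F$ the dimension of $\Ext^i(L_\lambda,F_\lambda)$ is independent of $\lambda$. So Lemma \ref{le generic} gives
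\begin{equation}
\label{eq ranks}
\rank\Hh^q(F_0)=\rank\Hh^q(F_1),\qquad\text{and}\qquad F_1=0\implies F=0.
\end{equation}

\begin{lemma}
\label{le bound}
Let $Q$ be a Deligne complex such that $\R(L,Q)$ is pure for generic $L$ and $Q_1$ lies in degrees $\ge q$. Let $S$ be an irreducible harmonic bundle such that $\R(S,Q)$ has locally free cohomology. Then $\R^q(S,Q)$ has no summand $\Oo(m)$ with $m>q$.
\end{lemma}

\begin{proof}
By \eqref{eq hom}, a summand $\Oo(m)$ gives a morphism $S(m)[-q]\to Q$ for which $S_1\to\Hh^q(Q_1)$ is non-zero, and hence injective. Apply $\R^{q+1}(L,\cdot)$ for generic $L$. The result is a map from a bundle of weight $m+1$ to a bundle of weight $q+1$. Its fibre at $\lambda=1$ is $\Ext^1(L_1,S_1)\to\Ext^1(L_1,\Hh^qQ_1)$, which is injective with non-zero source by Lemma \ref{le generic}. Therefore $m\le q$.
\end{proof}

\begin{proposition}
\label{pr socle}
Let $F$ be $n$-pure, with $F_1$ in degrees $\ge0$. Suppose that all composition factors of $\Hh^0(F_1)$ are small. Then $F\cong A\oplus Q$, where $A$ is a harmonic bundle and $Q_1$ lies in degrees $\ge1$.
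\end{proposition}

\begin{proof}
For small $S$, the complex $\R(S,F)$ lies in degrees $\ge0$ and $\R^0(S,F)$ is trivial. So $\Hom_\Cc(S,F)=\Hom(S_1,\Hh^0F_1)$, and this is non-zero for only finitely many $S$. Form the triangle
\[
A=\bigoplus_{S\text{ small}}S\otimes\Hom_\Cc(S,F)\longrightarrow F\longrightarrow Q.
\]
Then $A_1$ maps isomorphically onto the socle of $\Hh^0(F_1)$. Hence $Q_1$ lies in degrees $\ge0$, and $\Hh^0(Q_1)=\Hh^0(F_1)/A_1$.

For small $S$, let $K^i_S$ and $C^i_S$ be the kernel and cokernel of $\R^i(S,A)\to\R^i(S,F)$. Both have weight $i$, and $K^0_S=C^0_S=0$. Since $H^1(\PP^1,\Oo(-1))=0$, the long exact sequence gives
\begin{equation}
\label{eq cone}
\R^i(S,Q)\cong C^i_S\oplus K^{i+1}_S .
\end{equation}
These sheaves are locally free. In particular the fibre of $K^1_S$ at $\lambda=1$ is $\Hom(S_1,\Hh^0Q_1)$. For a generic line bundle $L$ we thus have $K^1_L=0$, and also $K^2_L\subset\R^2(L,A)=0$. So $\R(L,Q)$ is pure for generic $L$.

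Lemma \ref{le bound} with $q=0$ now gives $K^1_S=0$ for every small $S$. Thus $\Hh^0(Q_1)$ has no small irreducible subsystem, and it vanishes by hypothesis. We may then apply Lemma \ref{le bound} with $q=1$, and \eqref{eq cone} gives $K^2_S=0$.

By \eqref{eq duality}, this says that $\R^0(F,S)\to\R^0(A,S)$ is a surjection of trivial bundles. Hence every morphism $A\to S$ factors through $F$. So does the identity of $A$, and the triangle splits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}(2)]
By \eqref{eq ranks}, all composition factors of all the $\Hh^q(F_1)$ are small. After a twisted shift, the lowest non-zero cohomology sheaf of $F_1$ is in degree zero. Split it off by Proposition \ref{pr socle}, and repeat with $Q$. The process ends with a summand whose fibre at $1$ is zero, and this summand vanishes by \eqref{eq ranks}.
\end{proof}

\subsection{Two further ranks}

\begin{proof}[Proof of Theorem \ref{th main}(3)]
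By \eqref{eq ranks}, $F_1$ is a local system of rank $r\le n+2$. If its composition factors are small, then $F$ is harmonic by Proposition \ref{pr socle}. Two cases remain.

\emph{Case 1: $F_1$ is irreducible and $r>n$.} For small $S$, the bundles $\R^0(S,F)$ and $\R^0(F,S)$ vanish at $\lambda=1$, hence everywhere. So $E=F_0$ has no non-zero map from or to a stable Higgs bundle of degree zero and rank at most $n$. In particular $E$ has no torsion, by the proof of Lemma \ref{le generic}(2). Its degree is that of $\Ff|_{\Sigma\times\{1\}}$, which is zero.

Every non-zero Higgs bundle $I$ of degree $\ge0$ contains a stable Higgs subsheaf of degree zero. Indeed, among its non-zero Higgs subsheaves of degree $\ge0$, take one of least rank and then of least degree. The kernel of an eigencovector at a point is a Higgs subsheaf of degree one less, so the least degree is zero. Stability follows from minimality of the rank.

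If $E$ were not stable, it would have a proper non-zero Higgs subbundle $I$ of degree $\ge0$. Then $(E/I)^\vee$ also has degree $\ge0$. Since $r\le2n+1$, one of $I$ and $(E/I)^\vee$ has rank at most $n$. The previous paragraph then produces one of the excluded maps. So $E$ is stable.

\emph{Case 2: $F_1$ has two composition factors, of ranks $1$ and $n+1$.} For $L\in M$ put $h^i(L)=\rank\R^i(L,F)$. By purity,
\[
\deg\R(L,F)-\rank\R(L,F)=\sum_i(-1)^i(i-1)h^i(L)=h^2(L)-h^0(L).
\]
The complexes $\R(L,F)$ are the restrictions of one perfect complex on $Z$ to a connected family of lines. So this number is independent of $L$. It vanishes for generic $L$, and hence $h^0(L)=h^2(L)$ for all $L$.

Let $L_1$ be the composition factor of rank one. One of $\Hom(L_1,F_1)$ and $\Hom(F_1,L_1)$ is non-zero, so both are. A composite $L_1\to F_1\to L_1$ of non-zero maps is non-zero, because $L_1$ occurs only once. Both maps extend to $\Cc$, since $\R^0(L,F)$ and $\R^0(F,L)$ are trivial. Thus $F\cong L\oplus F'$, and Case 1 applies to $F'$.
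\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{th main}(4)]
Let $N$ be a non-resonant irreducible harmonic bundle of rank $n+1$. For every resonant $S$, the complex $\R(S,N)$ is a bundle of weight $1$ in degree $1$.

We have $\R^2(N(1),N)=\Oo(1)$. A section which does not vanish at $0$ gives a morphism $N(1)[-2]\to N$. Let $F$ be its cone. For resonant $S$, the cohomology sheaves of $\R(S,F)$ are $\R^1(S,N)$ in degree $1$ and $\R^1(S,N)(1)$ in degree $2$. So $\Psi_\rho(F)$ is pure. The complex $F_0$ is the cone of a non-zero class in $\Ext^2(N_0,N_0)$, and does not split.

For the second example write $\R^1(N)=V\otimes\Oo(1)$, and let $e_1,e_2,\dots$ be a basis of $V$. Note that $\dim V=(2g-2)(n+1)\ge4$. By \eqref{eq hom} and \eqref{eq duality}, we have classes
\[
e=e_1+\lambda e_2\in\Ext^1_\Cc(\Oo,N),\qquad e'=\lambda e_1^*-e_2^*\in\Ext^1_\Cc(N,\Oo).
\]
Their product vanishes in $\Ext^2_\Cc(\Oo,\Oo)=H^0(\Oo(2))$. So there is a Deligne bundle $F$ of rank $n+3$, filtered with graded pieces $\Oo,N,\Oo$, whose two adjacent extension classes are $e'$ and $e$.

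If $S\not\cong\Oo$ is resonant, then $\R(S,F)$ is an extension of bundles of weight $1$ in degree $1$, so it is pure. For $S=\Oo$, consider the spectral sequence of the filtration. Its terms of total degree $i$ have weight $i$. The only non-zero first differentials are
\[
\R^0(\Oo)=\Oo\xrightarrow{\ e\ }V\otimes\Oo(1)\xrightarrow{\ e'\ }\Oo(2)=\R^2(\Oo).
\]
This is the sum of an exact Koszul complex and a bundle of weight $1$. It cancels $\R^0$ of the quotient $\Oo$ and $\R^2$ of the subbundle $\Oo$, so the second differentials vanish. Hence $\R(F)$ is pure, and so is $\Psi_\rho(F)$ by \eqref{eq criterion}.

Since $e(0)\ne0$, the semistable Higgs bundle $F_0$ has a quotient of degree zero which is a non-split extension of $\Oo_X$ by $N_0$. So $F_0$ is not polystable. Adding copies of $\Oo$ gives all higher ranks.
\end{proof}

\subsection{Branes that are trivial on harmonic lines}

\begin{corollary}
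\label{co trivial}
Let $F$ be a Deligne complex such that $F_0$ is a sheaf. Then $\Psi_\rho(F)$ is trivial on all harmonic lines if and only if $\Psi_\rho(F(1))$ is pure and $\R(S,F)$ lies in degree $1$ for all resonant $S$.

Consequently, let $E$ be a Higgs sheaf which is polystable or has rank at most $n(\rho)+2$. Such an $F$ with $F_0=E$ exists if and only if $E$ is polystable of degree zero with no resonant summand. One can then take $F=H(-1)$, where $H$ is the harmonic bundle of $E$.
\end{corollary}

\begin{proof}
Sufficiency in the first statement is clear from \eqref{eq line}. Conversely, suppose that $\R(S,F)$ is trivial for all resonant $S$, and put $Q=F(1)$. For generic $L$, the complex $\R(L,F)$ lies in degree $1$, as one sees at $\lambda=0$. So $F_1$ is a local system and $\R(L,Q)$ is pure for generic $L$. By \eqref{eq duality}, so is $\R(L,Q^\vee)$. For resonant $S$, both $\R^0(S,Q)$ and $\R^0(S^\vee,Q^\vee)=\R^2(S,Q)^\vee(2)$ have weight $1$. They vanish by Lemma \ref{le bound}, which proves the first statement.

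For such an $F$, the sheaf $E=F_0$ has degree zero and receives no non-zero map from a resonant stable Higgs bundle. The second statement now follows from parts (1) and (3) of Theorem \ref{th main}.
\end{proof}

\section{Morphisms between integral branes}
\label{se faithful}

To use a metric on a brane, we need to transfer it to the initial data. This section provides the means to do so, for the group $GL_1$.

Let $F$ be a $1$-pure Deligne bundle, so that $\R(L\otimes F)$ is pure for all $L\in M$. This complex lies in degree $1$ for all but finitely many $L$, as one sees at $\lambda=1$. We write $M^\circ$ for the complement of any finite set containing these exceptions for the bundles under discussion, and $Z^\circ$ for its twistor space. Then
\[
\wh F=\R^1(\Ll\otimes F)(-1)
\]
is a vector bundle on $Z^\circ$ which is trivial on horizontal lines. By \cite[\S5]{KV}, such bundles are equivalent to bundles with autodual connection on $M^\circ$, and holomorphic maps correspond to parallel maps.

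\begin{proposition}
\label{pr faithful}
For $1$-pure Deligne bundles $F$ and $F'$, the map $\Hom_\Cc(F,F')\to\Hom_{Z^\circ}(\wh F,\wh{F'})$ is bijective.
\end{proposition}

Bonsdorff \cite{Bo1} proved full faithfulness at $\lambda=0$, after extending the transforms to a compactification of $M$. We cannot impose a condition at infinity, and use the deformation in $\lambda$ instead. The proof is an explicit form of Fourier inversion \cite{Mu, La, Ro}, followed by Kashiwara's equivalence for the Abel--Jacobi embedding, both carried out modulo powers of $\lambda$.

\subsection{Fourier series along the Jacobian}

Let $\phi,\phi'$ be the Higgs fields of $F_0,F'_0$. Let $B^\circ\subset B$ be the complement of a finite set, chosen so that $B^\circ\times J\subset M^\circ$ and so that $\det(\phi+a)$ and $\det(\phi'+a)$ are not identically zero for $a\in B^\circ$. Pull $\Ff$ back to $\Sigma\times B^\circ\times\CC$ and define sheaves on $\Sigma\times B^\circ$ by
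\[
\Mm_m=\coker\big(\nabla+a:\Ff/\lambda^m\to(\Ff/\lambda^m)\otimes K_X\big).
\]
The operator is linear over functions of $(a,\lambda)$ and injective modulo $\lambda$. So there are exact sequences
\begin{equation}
\label{eq flat}
0\to\Mm_m\xrightarrow{\ \lambda\ }\Mm_{m+1}\to\Mm_1\to0.
\end{equation}
The support of $\Mm_m$ is finite over $B^\circ$. Its direct image $\Nn_m$ is the restriction of $\wh F$ to $\{b=0,\ \lambda^m=0\}$, and has stalks $\Nn_{m,a}=\bigoplus_x\Mm_{m,(x,a)}$. Define $\Mm'_m$ and $\Nn'_m$ in the same way from $F'$.

Choose a basis $\omega_1,\dots,\omega_g$ of $B$, write $a=\sum a_j\omega_j$, and let $w_j$ be local primitives of the $\omega_j$. The operators
\[
y_j=w_j+\lambda\,\partial/\partial a_j
\]
commute with each other and with $\nabla+a$. They therefore act locally on $\Mm_m$. For $c=\sum c_j\omega_j$ put $y(c)=\sum c_jy_j$.

\begin{lemma}
\label{le fourier}
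Let $u:\wh F\to\wh{F'}$ be holomorphic. Its restriction $\Nn_m\to\Nn'_m$ is the direct image of a map of sheaves $u_m:\Mm_m\to\Mm'_m$ which commutes with the $y_j$. Moreover, $u_m$ determines $u$ modulo $\lambda^m$ along $B^\circ\times J$.
\end{lemma}

\begin{proof}
Fix $a_0\in B^\circ$. Choose a simply connected open set $U\subset\Sigma$ containing $x_0$ and the zeros of $\det(\phi+a_0)$ and $\det(\phi'+a_0)$, and take $w_j=\int_{x_0}^x\omega_j$ on $U$. The frame $\exp(-\int_{x_0}^xb)$ trivialises $\Ll$ holomorphically on $U$. For $a$ near $a_0$, it identifies the sections of $\wh F/\lambda^m$ on the cover $B\times\ol B$ with holomorphic functions $s(b)$ valued in $\Nn_m$. By Section \ref{se rank one}, the action of $\gamma\in\Gamma$ is
\[
(\gamma s)(x,a,b)=e^{-\int_{x_0}^x\gamma'}s(x,a-\lambda\gamma',b-\gamma''),\qquad\text{that is,}\qquad(\gamma s)(b)=e^{-y(\gamma')}s(b-\gamma'').
\]
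So $u$ is a holomorphic function $u(b):\Nn_m\to\Nn'_m$ on $\ol B$ with $u(b+\gamma'')=e^{-y(\gamma')}u(b)e^{y(\gamma')}$.

Let $\mathfrak m$ be the ideal generated by $a-a_0$ and $\lambda$, and pass to the stalks at $a_0$ modulo $\mathfrak m^l$. These are finite dimensional spaces on which the $y_j$ act. On the summand belonging to $x$, the operator $y_j-w_j(x)$ is nilpotent. Since $\ol{\gamma''}=-\gamma'$, the function
\[
\psi(b)=e^{-y(\bar b)}u(b)e^{y(\bar b)}
\]
is periodic. Writing $\bar b=\sum\bar b_j\omega_j$, we have $\partial\psi/\partial\bar b_j=-[y_j,\psi]$. Expand $\psi$ in the characters $\exp\int_\delta(b-\bar b)$, for $\delta\in H_1(\Sigma,\ZZ)$. The coefficients satisfy
\[
[y_j,\psi_\delta]=\Big(\int_\delta\omega_j\Big)\psi_\delta,\qquad j=1,\dots,g.
\]
The component of $\psi_\delta$ from the summand of $x$ to that of $x'$ therefore vanishes unless $w_j(x')-w_j(x)=\int_\delta\omega_j$ for all $j$. As the Abel--Jacobi map is injective, this forces $x=x'$ and $\delta=0$.

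Thus $\psi$ is constant, commutes with the $y_j$ and preserves the summands. It follows that $u(b)=\psi$. This holds for every $l$, so Krull's intersection theorem gives the same conclusions on the stalks.
\end{proof}

\subsection{Descent to the curve}

\begin{lemma}
\label{le kashiwara}
The map $u_m$ is induced by a unique map $v_m:\Ff/\lambda^m\to\Ff'/\lambda^m$ of $\lambda$-connections on $\Sigma$.
\end{lemma}

\begin{proof}
Work over a small disc $U$, and choose the basis so that $z=w_1$ is a coordinate. Trivialise $K_X$ by $dz$. For $f\in\Oo(U)$ put
\[
f(y_1)=\sum_{i\ge0}\frac{f^{(i)}(z)}{i!}\Big(\lambda\frac{\partial}{\partial a_1}\Big)^i .
\]
These operators commute with $\nabla+a$, and $f\mapsto f(y_1)$ is a ring homomorphism. On a stalk modulo $\mathfrak m^l$, the operator $f(y_1)$ equals a Taylor polynomial in $y_1$. Hence $u_m$ commutes with $f(y_1)$. For $j\ge2$ define
\[
\vartheta_j=\frac{y_j-w_j(y_1)}{\lambda}\equiv\frac{\partial}{\partial a_j}-\frac{dw_j}{dz}\frac{\partial}{\partial a_1}\pmod\lambda .
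\]
This operator acts on $\Mm_m$. Since $u_{m+1}$ commutes with $\lambda\vartheta_j$, the sequence \eqref{eq flat} shows that $u_m$ commutes with $\vartheta_j$.

We claim that the sections of $\Mm_m$ over $U\times B^\circ$ killed by all the $\vartheta_j$ are exactly the classes of the sections of $(\Ff/\lambda^m)\otimes K_X$ that are independent of $a$, and that such a representative is unique. By \eqref{eq flat} and induction, it suffices to treat $m=1$. Use the coordinates $(z,\xi,a_2,\dots,a_g)$, where $\xi=\sum a_j\,dw_j/dz$. Then $\vartheta_j=\partial/\partial a_j$, and $\Mm_1$ is the pullback of the spectral sheaf $\coker(\phi+\xi)$ on $U\times\CC_\xi$. A section killed by the $\vartheta_j$ is locally a pullback. The fibres of $U\times B^\circ\to U\times\CC_\xi$ are complements of finite sets in $\CC^{g-1}$, so they are non-empty and connected. The section is therefore a pullback globally. Sections of the spectral sheaf over $U\times\CC_\xi$ are sections of $F_0$ over $U$, and the claim follows.

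Hence $u_m$ restricts to a map $(\Ff/\lambda^m)\otimes K_X\to(\Ff'/\lambda^m)\otimes K_X$ of sheaves on $\Sigma$. It is $\Oo_\Sigma[\lambda]$-linear, because $f(y_1)$ acts as multiplication by $f$ on sections independent of $a$. Write it as $v_m\otimes1$. For $s$ independent of $a$, apply $u_m$ to the relation $\nabla s=-\sum a_j\,s\otimes\omega_j$ in $\Mm_m$. This gives $(v_m\otimes 1)\nabla s=\nabla'v_ms$. Finally, by Nakayama's lemma the sections independent of $a$ generate the stalks of $\Mm_m$ over the functions of $(a,\lambda)$. So $v_m$ induces $u_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr faithful}]
Put $\Hh=\R^0(F,F')$. The derived fibres of $\R(F,F')$ lie in degrees $\ge0$. So $\Hh$ is a vector bundle, its fibres embed in the spaces $\Hom(F_\lambda,F'_\lambda)$, and $H^0(\Hh)=\Hom_\Cc(F,F')$.

For a finite set $\Xi\subset B^\circ\times J$, restriction of the transform to the corresponding lines gives a map of bundles on $\PP^1$,
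\[
e_\Xi:\Hh\to\bigoplus_{L\in\Xi}\Hh om\big(\R^1(L\otimes F),\R^1(L\otimes F')\big).
\]
A non-zero map $F_\lambda\to F'_\lambda$ has an image of positive rank, so by Lemma \ref{le generic} its transform is non-zero at generic $L$. By compactness of $\PP(\Hh)$, the map $e_\Xi$ is the inclusion of a subbundle once $\Xi$ is large enough. This proves injectivity.

Given $u$, the maps $v_m$ of Lemma \ref{le kashiwara} form an element of $\varprojlim H^0(\R(F,F')\otimes\Oo/\lambda^m)$, which is the completion of $\Hh$ at $0$. By Lemma \ref{le fourier}, the section of $\coker(e_\Xi)$ defined by $u$ vanishes to infinite order at $0$. It is therefore zero. So $u$ agrees on the lines of $\Xi$ with the transform of a unique $v\in H^0(\Hh)$. Enlarging $\Xi$ does not change $v$, and hence $u=\wh v$.
\end{proof}

\section{Hermitian integral branes}
\label{se hermitian}

We now restore the metric in the definition of Kapustin--Witten and prove Theorem E. The proof compares the given metric with that of a genuine Nahm transform, first at infinity and then everywhere by a Liouville argument.

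\subsection{Hermitian complexes}

We use the antipodal conjugation of \cite[\S\S2--3]{Si3}. Let $Y$ be a hyperk\"ahler manifold, possibly a point, and let $\iota(p,\lambda)=(p,-1/\bar\lambda)$ be the real structure of $\Tw(Y)$. For a vector bundle or a family of Deligne bundles $\Ww$ on $\Tw(Y)$, put $\Ww^\dagger=(\ol{\iota^*\Ww})^\vee$. In the second case conjugation exchanges the two halves of the data: a $\mu$-connection on $\ol\Sigma$ with $\mu=-\bar\lambda$ becomes, after a change of sign, a $\lambda$-connection on $\Sigma$. For $G$-bundles, the conjugate dual is replaced by conjugation with respect to the compact form.

A harmonic metric on $H$ gives an isomorphism $H\cong H^\dagger$. An autodual bundle is \emph{hyperholomorphic} if it has a parallel Hermitian metric. For its twistor transform $\Vv$, this is an isomorphism $\Vv\cong\Vv^\dagger$ which gives a positive Hermitian form on the sections over each horizontal line.

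The functor $\R$ commutes with conjugation. If the $\R^i(\Ww)$ are locally free, \eqref{eq duality} therefore gives
\begin{equation}
\label{eq dagger}
\big(\R^i(\Ww)(-i)\big)^\dagger\cong\R^{2-i}(\Ww^\dagger)(i-2).
\end{equation}
For $i=1$ and $\lambda=1$, this is a constant multiple of the cup product pairing of $H^1(\Sigma,\Ww^\dagger_1)$ with $\ol{H^1(\Sigma,\Ww_{-1})}$.

\begin{definition}
\label{de hermitian}
A \emph{harmonic family} is a map $\Pp:\Tw(Y)\to\Deligne_G(\Sigma)$ over $\PP^1$, with an isomorphism $\Pp\cong\Pp^\dagger$, which restricts on each horizontal line to a harmonic $G$-bundle with its metric. A pure complex $\TT$ is \emph{Hermitian} if, for every harmonic family such that $\Pp^*\TT$ has locally free cohomology, the autodual bundles $\Hh^i(\Pp^*\TT)(-i)$ are hyperholomorphic.
\end{definition}

The family $\nu(\Ll)$ over $M$ is harmonic. Indeed, $\Ll$ and $\Ll^\dagger$ are rigidified families with the same classifying map, so they are isomorphic. This is the only family used in the proof of necessity below.

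A Deligne bundle $F$ restricts at a point $x\in\Sigma$ to a vector bundle on $\PP^1$. If that bundle is trivial, we say that $F$ is \emph{trivial over $x$}.

\begin{theorem}
\label{th hermitian}
Let $F$ be a Deligne bundle which is trivial over at least one point of $\Sigma$. Then $\Psi_\rho(F)$ is Hermitian if and only if $F$ is isomorphic to a harmonic bundle.
\end{theorem}

\begin{proof}[Proof of sufficiency]
This is the twistor form of the constructions in \cite{Hi2, Bo2, FrJ}. Let $F$ be harmonic, and let $\Pp$ be a family as in Definition \ref{de hermitian}. The family $\Ww=\rho(\Pp)\otimes F$ is isomorphic to $\Ww^\dagger$. The pointwise pairing of parallel sections is a parallel metric on $\R^0(\Ww)$, and \eqref{eq dagger} transfers it to $\R^2(\Ww)(-2)$.

In degree $1$, \eqref{eq dagger} gives a parallel sesquilinear form. A harmonic form $\omega$ represents the de Rham class of $\omega'+\omega''$ at $\lambda=1$ and that of $-\omega'+\omega''$ at $\lambda=-1$. Their cup product is $\int(-\omega'\wedge\ol{\omega'}+\omega''\wedge\ol{\omega''})=i\|\omega\|^2$. So the form is a constant multiple of the $L^2$ metric on harmonic forms.
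\end{proof}

\subsection{An estimate at infinity}

The next lemma uses the concentration of harmonic forms at the zeros of a large Higgs field. This idea goes back to Witten \cite{Wi}. For the asymptotics of the Nahm transform of a harmonic bundle, see also \cite{Bl}.

\begin{lemma}
\label{le estimate}
Let $F$ be a $1$-pure Deligne bundle, and let $h$ be a parallel Hermitian metric on $\wh F$. Fix a smooth metric on $F_1$. Let $\alpha_0,\alpha_1\in B$ with $\alpha_0\neq0$, and suppose that $F$ is trivial over every zero of $\alpha_0$. Then there is a constant $C$ such that
\[
|[\omega]|_h\le C\|\omega\|_{L^2}
\]
for all $L=(t\alpha_0+\alpha_1,\eta)$ with $t\in\CC$, $|t|\ge C$, and all closed $1$-forms $\omega$ valued in $L_1\otimes F_1$.
\end{lemma}

\begin{proof}
Put $\alpha=t\alpha_0+\alpha_1$. All limits are taken as $|t|\to\infty$ and are uniform in $\eta$. The operators $D'$, $D''$, $\Box$, $\Pi$ and $\mathsf G$ are those of $L$.

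\emph{Step 1: the line bundle.} On functions, Kato's inequality gives
\[
\langle\Box s,s\rangle=\tfrac12\|(d+\eta)s\|^2+\|\alpha s\|^2\ge\tfrac12\|d|s|\|^2+\|\alpha s\|^2 .
\]
If this stayed bounded on a sequence of unit vectors with $|t|\to\infty$, Rellich's theorem would give a unit vector in $L^2$ killed by $\alpha_0$. So the least eigenvalue on functions tends to infinity. The spectrum on $2$-forms is the same, and so is the non-zero spectrum on $1$-forms. Hence $\HH^0=\HH^2=0$ and $\|\mathsf G\|\to0$.

The operator $\bar\partial+\eta''$ anticommutes with $(\alpha\wedge)^*$ up to a term of order zero that is independent of $\eta$. So $\Box=\Box_\eta+|\alpha|^2+O(|t|)$, where $\Box_\eta\ge0$ is the Laplacian of $\bar\partial+\eta''$. A harmonic form $\psi$ thus satisfies $\int|\alpha_0|^2|\psi|^2=O(|t|^{-1})\|\psi\|^2$. It follows that
\begin{equation}
\label{eq concentration}
\|f\Pi\|\to0\quad\text{for every continuous function $f$ vanishing at the zeros of $\alpha_0$,}
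\end{equation}
uniformly for $f$ in a compact set of such functions.

\emph{Step 2: frames for $F$.} The bundle $\Ff$ is holomorphically trivial on $U\times\CC$ for each disc $U$. A partition of unity on $\Sigma$ therefore gives a connection in the direction of $\lambda$ which is smooth in $x$ and holomorphic in $\lambda$. The flat bundle $F_1$ is smoothly trivial. Parallel transport then yields a frame of $\Ff$ which is smooth in $x$ and holomorphic in $\lambda$. Choose such a frame for $\ol\Ff$ as well. The gluing map becomes a matrix $\kappa(x,\lambda)\in GL_r(\CC)$, holomorphic in $\lambda\in\CC^*$.

The group of holomorphic maps $\CC\to GL_r(\CC)$ is connected by smooth paths. So, using bump functions, we may prescribe both frames over finitely many points of $\Sigma$. By hypothesis we can thus arrange that $\kappa(x,\lambda)=1$ at the zeros $x$ of $\alpha_0$.

In these frames, $\R(L\otimes F)$ is computed on the two charts by smooth forms with differentials
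\[
D''+\lambda D'+\Theta(\lambda)\qquad\text{and}\qquad D'+\mu D''+\Theta_\infty(\mu).
\]
Here $\Theta$ and $\Theta_\infty$ are matrices of $1$-forms, holomorphic in the parameter and independent of $L$. The gluing on $1$-forms is $\lambda^{-1}\kappa$.

\emph{Step 3: the transition matrix of $\wh F$.} For $|\lambda|\le3$ and $|t|$ large, $1+\mathsf G\Theta(\lambda)$ is invertible on $L^2$. By elliptic regularity it is invertible on smooth forms. We apply the homological perturbation lemma \cite{Cr} to \eqref{eq homotopy}. It says that
\[
i_\lambda=(1+\mathsf G\Theta(\lambda))^{-1},\qquad p_\lambda=\Pi(1+\Theta(\lambda)\mathsf G)^{-1}
\]
induce inverse isomorphisms between $\HH^1\otimes\CC^r$ and the cohomology of the first complex. They are holomorphic in $\lambda$. Define $p^\infty_\mu$ in the same way on the other chart. On the line of $L$, the bundle $\wh F$ then has transition matrix
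\[
T(\lambda)=p^\infty_{1/\lambda}\,\kappa(\cdot,\lambda)\,i_\lambda=\Pi\,\kappa(\cdot,\lambda)\,\Pi+O(\|\mathsf G\|).
\]
By \eqref{eq concentration}, $T\to1$ uniformly on $\frac12\le|\lambda|\le2$. Hence $T\to1$ in the algebra of absolutely convergent Fourier series on the unit circle.

Let $[\,\cdot\,]_{>0}$ denote the part of a series with positive powers of $\lambda$. The equation $T_+=1-[(T-1)T_+]_{>0}$ is solved by iteration, and $T_+\to1$. The product $TT_+$ has no positive powers, so the columns of $T_+$ are global sections of $\wh F$ on the line. The global section $s$ with $s(1)=[\omega]$ therefore has $s(-1)=[\tilde\omega]$, where
\[
\tilde\omega=i_{-1}T_+(-1)T_+(1)^{-1}p_1\omega,\qquad\|\tilde\omega\|\le C'\|\omega\| .
\]

\emph{Step 4: the metric.} By \eqref{eq dagger}, the bundle $F^\dagger$ is $1$-pure and $h$ is an isomorphism $\wh F\to\wh{F^\dagger}$. By Proposition \ref{pr faithful}, it is the transform of a morphism $\beta:F\to F^\dagger$. So $|[\omega]|_h^2=h(s,s)$ is a constant multiple of the cup product of $s(1)$ with the conjugate of $s(-1)$, taken with the pairing $\beta_1:F_1\otimes\ol{F_{-1}}\to\CC$. This pairing is smooth on $\Sigma$ and independent of $L$. Hence $|[\omega]|_h^2\le C''\|\omega\|\,\|\tilde\omega\|$, which proves the lemma.
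\end{proof}

\subsection{Recovering the harmonic bundle}

\begin{proof}[Proof of necessity in Theorem \ref{th hermitian}]
Suppose that $\Psi_\rho(F)$ is Hermitian. Then $F$ is $1$-pure by \eqref{eq criterion}. The map $[k]:M\to M$, $L\mapsto L^k$, is a finite Galois cover, holomorphic in every complex structure. Away from a finite set, $[k]^*\wh F$ is a summand of $\Hh^1(\nu(\Ll)^*\Psi_\rho(F))(-1)$, so it has a parallel metric. Averaging over the deck group gives a parallel metric $h$ on $\wh F$.

We prove by induction on the rank that a $1$-pure Deligne bundle $F$ is harmonic, if it is trivial over some point and $\wh F$ is hyperholomorphic. These hypotheses pass to summands. So it suffices to split off one harmonic summand from a non-zero $F$.

First, almost every $\alpha_0\in B$ satisfies the hypothesis of Lemma \ref{le estimate}. For points $x,x'$ of a disc $U$, glue $\Ff|_{\{x\}\times\CC}$ to $\ol\Ff|_{\{x'\}\times\CC}$ by parallel transport over $\CC^*$. This gives a holomorphic bundle on $U\times\ol U\times\PP^1$, and non-triviality along $\PP^1$ is a closed analytic condition on $U\times\ol U$. Restricting to the diagonal, we see that the points over which $F$ is not trivial form a real analytic subset of $\Sigma$. This subset is proper, so it has measure zero. The incidence manifold $\{(x,\alpha):\alpha(x)=0\}$ is a vector bundle over $\Sigma$ of the same dimension as $B$. So the forms with a zero in this subset have measure zero in $B$.

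Choose an irreducible harmonic bundle $H$ and an embedding of local systems $j:H_1\to F_1$. Its transform $\wh\jmath$ is a section of the hyperholomorphic bundle $\Hom(\wh H,\wh F)$ on $M^\circ$, holomorphic in the complex structure $\lambda=1$. The metric on $\wh H$ is the $L^2$ metric on harmonic forms, and $\wh\jmath$ sends a harmonic form $\omega$ to $[j\omega]$. By Lemma \ref{le estimate}, $|\wh\jmath|$ is bounded on $(\CC\alpha_0+\alpha_1)\times J$, whenever $\alpha_0$ is as above and the affine line $\CC\alpha_0+\alpha_1$ lies in $B^\circ$.

The real $4$-plane $\Lambda=\{(t\alpha_0,\ c\alpha_0-\bar c\bar\alpha_0):t,c\in\CC\}$ in the tangent space of $M$ is complex for every $\lambda$, by the formulae of Section \ref{se rank one}. Along $\Lambda$, the curvature of a hyperholomorphic bundle has type $(1,1)$ in every complex structure, so it is orthogonal to the K\"ahler forms. The Bochner formula for a holomorphic section therefore reads
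\[
\Delta_\Lambda|\wh\jmath|^2=2|\nabla_\Lambda\wh\jmath|^2 ,
\]
where $\Delta_\Lambda$ is the sum of the second derivatives along an orthonormal basis of $\Lambda$. Integrate over $J$. The derivatives along $J$ integrate to zero, so
\[
t\longmapsto\int_J|\wh\jmath|^2(t\alpha_0+\alpha_1,\eta)\,d\eta
\]
is a bounded subharmonic function on $\CC$. It is constant, and hence $\nabla_\Lambda\wh\jmath=0$ on $(\CC\alpha_0+\alpha_1)\times J$. Since $g\ge2$, the permitted $\alpha_1$ are dense in $B$. As $\alpha_0$ varies, the planes $\Lambda$ span the tangent space. Therefore $\wh\jmath$ is parallel.

By Lemma \ref{le generic}, $\wh\jmath$ is injective at a generic point, hence everywhere on the connected manifold $M^\circ$. Orthogonal projection gives a parallel left inverse. So $\wh H$ is a summand of $\wh F$ on $Z^\circ$. By Proposition \ref{pr faithful}, $H$ is a summand of $F$, and the induction is complete.
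\end{proof}

\begin{remark}
The bundles of rank at least $n(\rho)+3$ in Theorem \ref{th main}(4) are extensions of harmonic bundles, so they are trivial over every point of $\Sigma$. By Theorem \ref{th hermitian}, they give pure integral branes which are not Hermitian.
\end{remark}

\end{document}
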